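\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\cS}{\mathcal S}

\title{Superpolynomial multiplicity in a stirred tank reactor\\ with first-order kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the steady states of a non-isothermal stirred tank reactor in which $N$ species react by first-order Arrhenius kinetics. A hierarchy of scales in the rate constants produces $N^{(1/4-o(1))\log_3N}$ coexisting stable states, even in acyclic networks and in networks with detailed balance. The largest multiplicity that survives a fixed error in the heat balance is $N^{\Theta(\log N)}$. In the two special classes this robust multiplicity is polynomial.
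\end{abstract}

\section{Introduction}

In their study \cite{GK} of one exothermic reaction in a stirred tank, Golubitsky and Keyfitz showed that a single degenerate steady state organizes all the local bifurcation diagrams. Balakotaiah and Luss \cite{BL82,BL84} carried the method over to several first-order reactions, with the aim of determining the maximal number of steady states. They found $2R+1$ states for $R$ parallel reactions. Two consecutive reactions can already give seven \cite{FA,Ber}.

The maximal multiplicity of a general first-order network has remained unknown, and so has its order of growth. All the counts that we know of are linear in the number of reactions. This is natural for the method, since a singularity unfolded by the parameters of a model splits into at most one more steady state than there are parameters.

The present paper shows that the maximal multiplicity is not bounded by any polynomial. With $N$ species a reactor can have
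\[
N^{(1/4-o(1))\log_3N}
\]
asymptotically stable steady states. The network can be chosen acyclic, or reversible and in detailed balance.

We also determine how much multiplicity can survive an error in the heat balance of a fixed size, relative to the heats of reaction. The answer is $N^{\Theta(\log N)}$. For acyclic networks and for networks with detailed balance it is polynomial. Superpolynomial multiplicity therefore occurs in thermodynamically consistent networks, but it is robust only in the presence of a driven cycle.

The construction rests on scale separation. At large activation energies the molecules that reach a product do so along one path of the network, the shortest for weights that are affine in the inverse temperature. Carstensen \cite{Car} discovered that such a shortest path can change superpolynomially often. We use her recursion, in the form given by Mulmuley and Shah \cite{MS} and explained in \cite{GR}. What we add is a way of turning each change of path into a change of sign of the heat balance, together with the matching upper bound. The latter requires an $N^{O(\log N)}$ bound for parametric minimum arborescences, which we have not found in the literature. Its proof combines the contraction of Edmonds \cite{Edm}, the simultaneous growth of components in the parallel algorithm of Lov\'asz \cite{Lov}, and the path doubling behind Gusfield's bound for shortest paths \cite{Gus}.

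Section~\ref{sec:model} introduces the model and Section~\ref{sec:method} reduces it to a scalar equation. Sections~\ref{sec:fine}, \ref{sec:medium} and~\ref{sec:gross} build the reactor one scale at a time: reaction paths, then products, then temperature. Section~\ref{sec:upper} gives the upper bounds, and Section~\ref{sec:disc} discusses what remains open. The proofs are in the appendices.

\section{A stirred tank model with first-order kinetics}\label{sec:model}

Let $x_1,\dots,x_N$ be the concentrations and $T>0$ the temperature. With the residence time as time unit, the mass and energy balances are
\begin{subequations}\label{eq:cstr}
\begin{align}
\dot x_i&=f_i-x_i+\sum_{j}\big(k_{ji}(T)x_j-k_{ij}(T)x_i\big),\label{eq:mass}\\
L\dot T&=\beta(T_c-T)+\sum_{i,j}(h_i-h_j)\,k_{ij}(T)x_i .\label{eq:energy}
\end{align}
\end{subequations}
The feed satisfies $f_i\ge0$ and $\sum f_i=1$. The heat capacity $L$, the heat removal coefficient $\beta$ and the effective coolant temperature $T_c$ are positive, and $h_i\in\mathbb R$ is the enthalpy of species $i$. The rate constants follow the Arrhenius law
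\[
k_{ij}(T)=a_{ij}e^{-E_{ij}/T},\qquad a_{ij}\ge0,\quad E_{ij}>0,\quad a_{ii}=0 .
\]
The reaction $i\to j$ is present if $a_{ij}>0$. It is endothermic if $h_i<h_j$.

Two classes of networks play a special role.
\begin{itemize}
\item A network is \emph{acyclic} if its reactions form no directed cycle.
\item It satisfies \emph{detailed balance} if there are entropies $\sigma_i$ such that, for all $i$, $j$ and $T$,
\begin{equation}\label{eq:db}
\pi_i(T)k_{ij}(T)=\pi_j(T)k_{ji}(T),\qquad \pi_i(T)=e^{\sigma_i-\gamma h_i/T}.
\end{equation}
Here $\gamma>0$ is the constant that converts the units of the enthalpies.
\end{itemize}

\section{Methodology}\label{sec:method}

\subsection{Reduction to a scalar heat balance}

At fixed $T$, equation \eqref{eq:mass} is linear and has a unique steady state $x(T)$. This is a probability vector: it is the distribution of the species as which a molecule leaves the tank. Substituting it in \eqref{eq:energy} shows that the steady states of \eqref{eq:cstr} are the zeros of
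\begin{equation}\label{eq:F}
F(T)=G(T)-\beta(T-T_c),\qquad G(T)=\sum_ih_i\big(f_i-x_i(T)\big).
\end{equation}
This is the classical comparison of heat generation with heat removal \cite{vH}.

To measure robustness, let $\Delta=\max h_i-\min h_i$, which we assume to be positive, and let $0<\delta<1/2$. The \emph{$\delta$-multiplicity} of the reactor is the largest $M$ for which there are temperatures $T_0<\dots<T_M$ such that the numbers $F(T_j)$ alternate in sign and
\[
|F(T_j)|\ge\delta\Delta,\qquad j=0,\dots,M.
\]
Every continuous perturbation of $F$ by less than $\delta\Delta$ then has at least $M$ zeros.

\subsection{The geometry of reaction trees}\label{sec:trees}

Add to the network a vertex $0$ for the outlet, with rates $k_{i0}=1$. A \emph{tree} $\tau$ is a choice of one outgoing edge of positive rate at each species that creates no cycle. There are at most $N^N$ trees. Put $s=1/T$. The product of the rates in $\tau$ has the form $e^{-w_\tau(s)}$, with $w_\tau$ affine in $s$. Let $\mathbb P_s$ be the probability on trees proportional to this product, and let $o_\tau(j)$ be the last species on the path of $\tau$ from $j$ to the outlet. The matrix-forest theorem \cite{CA} states that
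\begin{equation}\label{eq:forest}
x_i(T)=\sum_jf_j\,\mathbb P_s\big(o_\tau(j)=i\big).
\end{equation}

When the weights are large, $\mathbb P_s$ concentrates on the lightest trees. This limit is standard for Markov chains \cite[Chapter 6]{FW}. Its skeleton is the concave piecewise affine function
\begin{equation}\label{eq:wstar}
w_*(s)=\min_\tau w_\tau(s).
\end{equation}
We will see that the number of pieces of $w_*$ controls the $\delta$-multiplicity, with no assumption on the size of the weights. The total multiplicity is also sensitive to rare events, which are governed by lightest paths.

\section{Fine-scale analysis: nested switching of reaction paths}\label{sec:fine}

A directed graph is \emph{layered} if its vertices are divided into consecutive layers and each edge goes from a layer to the next one. A \emph{full path} goes from the first layer to the last. Each edge $e$ has a weight $c_e(\lambda)$, affine in a parameter $\lambda$, and the weight of a path is the sum over its edges.

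The graph that we need makes its lightest path read the digits of $\lambda$ in a large base. Each further digit is read at a much smaller scale of weights than the previous ones. It multiplies the number of switches by the base, while it only triples the length of the graph. The last digit selects the end of the path.

\begin{theorem}\label{thm:paths}
Let $n\ge0$, let $B\ge2$ be even, and put $Z=B^{n+1}$. There are a layered graph with first layer $\{S\}$ and last layer $\{P_+,P_-\}$, affine edge weights, and points
\[
0=\lambda_0<\lambda_1<\dots<\lambda_{Z-1}<1/4
\]
with the following property. At $\lambda=\lambda_j$ the lightest full path is unique. It ends at $P_+$ if $j$ is even and at $P_-$ if $j$ is odd. The graph has at most $\frac12(n+1)(3^n+1)B+3$ vertices and $O((n+1)3^nB^2)$ edges.
\end{theorem}

This is the construction of \cite{Car,MS}, with the alternating end point added. Appendix~\ref{app:paths} gives a short complete proof.

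\section{Medium-scale analysis: alternation between two products}\label{sec:medium}

We now regard the vertices of this graph as species and its edges as reactions. Path weights cannot be used as activation energies without a further step. A molecule chooses its next reaction by comparing only the rates available to it, so it does not follow the lightest path.

We therefore add a waste species $W$, and a reaction $u\to W$ of relative rate $1$ at every vertex $u\ne P_\pm$. All full paths have the same number of edges. After adding a constant to the weights, we may assume that $c_e\ge1$ on $[0,1/4]$. The edge $e$ is given the relative rate
\begin{equation}\label{eq:kappa}
\kappa_e(\lambda)=e^{-c_e(\lambda)/\varepsilon}.
\end{equation}
For small $\varepsilon$ most molecules are wasted, and the survivors follow the lightest path.

Let $p_\pm(\lambda)$ be the probability that a molecule starting at $S$ reaches $P_\pm$ without visiting $W$, when each reaction is chosen with probability proportional to its relative rate.

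\begin{theorem}\label{thm:select}
For every $0<\nu<1$ there is $\bar\varepsilon>0$ such that, for $0<\varepsilon<\bar\varepsilon$ and $j=0,\dots,Z-1$,
\[
(-1)^j\big(p_+(\lambda_j)-p_-(\lambda_j)\big)\ \ge\ (1-\nu)\big(p_+(\lambda_j)+p_-(\lambda_j)\big)\ >\ 0 .
\]
\end{theorem}

The proof is in Appendix~\ref{app:select}.

\section{Gross-scale analysis: coexisting stable states}\label{sec:gross}

It remains to let the temperature drive $\lambda$ and the products drive the temperature. We feed only $S$. For a reference temperature $T_*$ and positive constants $\omega$, $E$ and $\rho$, put
\begin{equation}\label{eq:rates}
\lambda(T)=\frac1\omega\Big(\frac1{T_*}-\frac1T\Big),\qquad
\psi(T)=e^{-E(1/T-1/T_*)} .
\end{equation}
The edge $e$ becomes a reaction with rate constant $\rho\psi(T)\kappa_e(\lambda(T))$. Each waste reaction has rate constant $\rho\psi(T)$. If $E$ is large, all of these are Arrhenius laws with positive activation energies. We give $P_+$ the enthalpy $0$ and every other vertex of the graph the enthalpy $2$.

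For large $\rho$ the chemistry is fast compared with the flow, and the temperature obeys a scalar equation. Its form depends on what is done with the waste.

\subsection{Acyclic and reversible networks}

First let $W$ be a final product with enthalpy $1$. As $\rho\to\infty$, the heat generation tends to
\begin{equation}\label{eq:Gacyclic}
G_\infty=1+p_+-p_- .
\end{equation}
By Theorem~\ref{thm:select} it oscillates about the level $1$. The amplitude is small, but it does not depend on $\omega$. Taking $\omega$ small compresses all the oscillations into a temperature interval on which the heat removal is almost constant.

\begin{theorem}\label{thm:main}
Fix $L,\beta,\gamma>0$. For all large $N$, each of the following classes contains a reactor \eqref{eq:cstr} with $N$ species and at least
\[
N^{(1/4-o(1))\log_3N}
\]
hyperbolic, asymptotically stable steady states:
\begin{enumerate}[label=\alph*)]
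\item acyclic networks with no endothermic reaction;
\item reversible networks that satisfy detailed balance.
\end{enumerate}
In terms of the number $R$ of their reactions, these reactors have at least $R^{(1/9-o(1))\log_3R}$ such states.
\end{theorem}

Because the states are hyperbolic, they persist on an open set of parameters of the network.

\subsection{Recycled networks}

Now give $W$ the enthalpy $2$ and add the reaction $W\to S$ with rate constant $\rho\psi(T)$. A molecule then starts again until it reaches a product, and the limit becomes
\begin{equation}\label{eq:Grecycle}
G_\infty=1+\frac{p_+-p_-}{p_++p_-}.
\end{equation}
Recycling thus amplifies the oscillation to almost the full range of the enthalpies.

\begin{theorem}\label{thm:robust}
Fix $L,\beta>0$ and $0<\delta<1/2$. For all large $N$ there is a reactor with $N$ species whose $\delta$-multiplicity and whose number of asymptotically stable steady states are both at least $N^{(1/4-o(1))\log_3N}$.
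\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:robust} are proved together in Appendix~\ref{app:main}.

\section{Limits of robust multiplicity}\label{sec:upper}

No choice of parameters improves on Theorem~\ref{thm:robust}, apart from the constant in the exponent. Moreover, the recycling reaction cannot be dispensed with.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for $N\ge2$ and $0<\delta<1/2$, the $\delta$-multiplicity of a reactor with $N$ species is at most
\begin{enumerate}[label=\alph*)]
\item $\delta^{-2}N^{C\log N}$ in general;
\item $C\delta^{-2}N^3\log N$ if the network is acyclic;
\item $C\delta^{-2}N^5\log N$ if the network satisfies detailed balance.
\end{enumerate}
In particular, for fixed $\delta$ the maximal $\delta$-multiplicity is $N^{\Theta(\log N)}$.
\end{theorem}

The proof, in Appendix~\ref{app:upper}, has two steps. A convexity argument shows that each affine piece of $w_*$ supports only $O(\delta^{-2}N\log N)$ large oscillations of the heat balance. We then count the pieces.

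\section{Discussion}\label{sec:disc}

\subsection{Multiplicity and organizing centers}

A zero of $F$ of order $m$ splits into at most $m$ zeros, and a versal unfolding of it needs $m-1$ parameters. Model \eqref{eq:cstr} has $O(N^2)$ parameters. For large $N$, the states of Theorem~\ref{thm:main} therefore cannot all come from one singularity that the model unfolds versally. The search for such a singularity of highest order, which is the method of \cite{BL82,BL84}, falls short of the global maximum by more than any polynomial factor. In our networks the same reactions are reused in many different paths, and it is the paths that create the steady states.

\subsection{The size of the parameters}

The enthalpies in the construction lie between $0$ and $2$, and $L$ and $\beta$ are arbitrary. The activation energies and prefactors, on the other hand, grow very quickly with $N$. The lower bounds describe what the model allows, and we do not suggest that they are attained by a laboratory reactor. The upper bounds hold for all parameters.

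The recycled network violates detailed balance, as Theorem~\ref{thm:upper}c) requires. Chemically, its cycles would have to be driven, for instance by pseudo-first-order steps that consume a reagent in excess.

\subsection{The total number of steady states}

We have determined the order of the robust multiplicity, but not that of the total multiplicity. By \eqref{eq:forest}, the function $sF(1/s)\sum_\tau e^{-w_\tau(s)}$ is a sum of at most $N^N$ exponentials with affine coefficients. Rolle's theorem then gives fewer than $2N^N$ steady states. We do not know whether cancellations between the heats of different rare events can produce more than $N^{O(\log N)}$.

\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem \ref{thm:paths}}\label{app:paths}

Put $\eta_j=(4B)^{-j}$. For a word $d=(d_1,\dots,d_n)$ with digits in $\{0,\dots,B-1\}$, define
\[
\theta(d)=\sum_{j=1}^n\eta_jd_j,\qquad
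I_d=\big[\theta(d)-\eta_n/4,\ \theta(d)+\eta_n/4\big].
\]
For the empty word, $I_d=[-1/4,1/4]$. Write $dr$ for $d$ followed by the digit $r$. The intervals $I_{dr}$ are disjoint, increase with $r$, and lie in the interior of $I_d$. For $\lambda\in I_{dr_0}$, the function
\begin{equation}\label{eq:digit}
r\ \longmapsto\ \tfrac12\eta_{n+1}r^2-r\big(\lambda-\theta(d)\big)
\end{equation}
has the unique integer minimizer $r_0$, because its real minimizer is within $1/4$ of $r_0$.

The following lemma provides the graph that reads the first $n$ digits.

\begin{lemma}\label{lem:graph}
For all $n\ge0$ and $m\ge1$ there is a layered graph $\Gamma(n,m)$ with $(3^n+1)/2$ layers. Each layer has at most $m+n(B-1)$ vertices, labelled by integers, and the first layer is $\{0,\dots,m-1\}$. All in-degrees and out-degrees are at most $B$. The graph has affine weights $c$, constant edge functions $g^1,\dots,g^n$, and a full path $\pi(i,d)$ starting at $i$ for each $0\le i<m$ and each word $d$ of length $n$, such that:
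\begin{enumerate}[label=\alph*)]
\item $\pi(i,d)$ ends at the vertex $i+d_1+\dots+d_n$.
\item For $\lambda\in I_d$, the paths $\pi(i,d)$, $0\le i<m$, have the same weight, and every other full path is strictly heavier.
\item The sum of $g^j$ along $\pi(i,d)$ is $i\,d_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=0$ take a single layer, with trivial paths. To pass from $n$ to $n+1$, place four parts in series:
\begin{enumerate}[label=(\roman*)]
\item a copy of $\Gamma(n,m)$;
\item a second copy with its edges reversed, glued to the first along their last layers;
\item the edges $i\to i+r$, for $0\le i<m$ and $0\le r<B$;
\item a copy of $\Gamma(n,m+B-1)$.
\end{enumerate}
The bounds on the layers and degrees follow by induction.

The new weight is $Kc^{\rm old}+c^{\rm new}$, where $K$ is large. Here $c^{\rm old}$ is the old weight on parts (i), (ii) and (iv), and is zero on (iii). On the four parts, $c^{\rm new}$ is respectively
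\[
-\sum_j\eta_jg^j,\qquad 0,\qquad \tfrac12\eta_{n+1}r^2-\lambda r,\qquad \sum_j\eta_jg^j .
\]

Let $\lambda\in I_d$. By b), a full path minimizes $c^{\rm old}$ exactly when it follows $\pi(i,d)$, the reverse of $\pi(i',d)$, an edge $i'\to i'+r$, and $\pi(i'+r,d)$, for some $i$, $i'$ and $r$. By a), we must have $i'=i$. Call this path $\pi(i,dr)$. The interval $I_d$ is compact and there are finitely many paths and words. Hence, for large $K$, every other full path is heavier than all the $\pi(i,dr)$ throughout $I_d$.

By c), the sum of $c^{\rm new}$ along $\pi(i,dr)$ is
\[
-i\theta(d)+\tfrac12\eta_{n+1}r^2-\lambda r+(i+r)\theta(d).
\]
This does not depend on $i$ and equals \eqref{eq:digit}, which proves b) for words of length $n+1$. Property a) is immediate. For c), let the new $g^j$ with $j\le n$ be the old $g^j$ on part (i) and zero elsewhere. Let $g^{n+1}$ be $ir$ on the edge $i\to i+r$ of part (iii) and zero elsewhere.
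\end{proof}

To prove the theorem, reverse the edges of $\Gamma(n,B)$ and give them the weights $Kc+\sum_j\eta_jg^j$. Join a new vertex $S$, by edges of weight zero, to every vertex of the former last layer. Join each vertex $r$ of the former first layer to $P_+$ if $r$ is even and to $P_-$ if $r$ is odd, by an edge of weight $\frac12\eta_{n+1}r^2-\lambda r$.

As in the lemma, if $K$ is large and $\lambda\in I_d$, only the reverses of the paths $\pi(r,d)$ can be lightest. Up to a term independent of $r$, their weights are given by \eqref{eq:digit}. So for $\lambda\in I_{dr}$ the lightest full path is unique and its last edge starts at $r$.

Let $\lambda_j=\theta(dr)$, where $dr$ is the expansion of $j$ in base $B$. These points increase with $j$. Since $B$ is even, $j$ and $r$ have the same parity. The bounds on vertices and edges follow from the lemma.\hfill$\square$

\section{Proof of Theorem \ref{thm:select}}\label{app:select}

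Let $\kappa_u$ be the sum of the $\kappa_e$ over the edges that leave $u$. Since $c_e\ge1$, we have $\kappa_u\to0$ as $\varepsilon\to0$. A molecule starting at $S$ follows a given full path, of weight $c(\lambda)$, with probability
\[
\prod_{e=(u,v)}\frac{\kappa_e}{1+\kappa_u}=e^{-c(\lambda)/\varepsilon}\big(1+o(1)\big).
\]
The sum of these probabilities over the finitely many full paths is $p_++p_->0$. At $\lambda_j$ the lightest path is unique, so its share of the sum tends to $1$. Theorem~\ref{thm:paths} identifies its end point, and the inequality follows.\hfill$\square$

\section{Proof of Theorems \ref{thm:main} and \ref{thm:robust}}\label{app:main}

We first isolate the fast limit. Consider either network of Section~\ref{sec:gross}, with all parameters other than $\rho$ fixed. Let $G_\infty(T)$ be given by \eqref{eq:Gacyclic} or \eqref{eq:Grecycle} at $\lambda=\lambda(T)$, and put $F_\infty(T)=G_\infty(T)-\beta(T-T_c)$.

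\begin{lemma}\label{lem:fast}
As $\rho\to\infty$, we have $F\to F_\infty$ in $C^1$ on compact subsets of $(0,\infty)$. If $F_\infty(\bar T)=0$ and $F_\infty'(\bar T)<0$, then for large $\rho$ the reactor has a hyperbolic, asymptotically stable steady state whose temperature tends to $\bar T$.
\end{lemma}

\begin{proof}
Call a species an intermediate if it has an outgoing reaction. The other concentrations do not enter the remaining equations and contribute eigenvalues $-1$. Let $y$ be $\rho$ times the vector of intermediate concentrations, and let $e_S$ be the coordinate vector of $S$. Then
\[
\rho^{-1}\dot y=e_S+Q(T)y-\rho^{-1}y,\qquad L\dot T=\beta(T_c-T)+b(T)^{\!\top}y,
\]
where $Q$ and $b$ do not depend on $\rho$. The matrix $Q$ has nonnegative off-diagonal entries and nonpositive column sums. A final product can be reached from every intermediate, so all eigenvalues of $Q$ have negative real part.

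The steady value $y=(\rho^{-1}I-Q)^{-1}e_S$ converges in $C^1$ to $y_\infty=-Q^{-1}e_S$. For $y=y_\infty$, the flux into a final product is the probability that a molecule starting at $S$ ends there. In the acyclic network these probabilities are $p_+$, $p_-$ and $1-p_+-p_-$, and the heats released are $2$, $0$ and $1$. In the recycled network they are $p_\pm/(p_++p_-)$, and the heats are $2$ and $0$. In both cases $b^{\!\top}y_\infty=G_\infty$. This proves the convergence, and with it the persistence of the simple zero $\bar T$.

At the corresponding steady state put $u=Q'(T)y$ and $a=-\beta+b'(T)^{\!\top}y$. The eigenvalues are the roots $\zeta$ of
\[
\chi(\zeta)=\det\begin{pmatrix}Q-\rho^{-1}(1+\zeta)I&u\\ b^{\!\top}&a-L\zeta\end{pmatrix}.
\]
As $\rho\to\infty$, the number $a-b^{\!\top}Q^{-1}u$ tends to $F_\infty'(\bar T)$. Hence, locally uniformly,
\[
\chi(\zeta)\to\big(F_\infty'(\bar T)-L\zeta\big)\det Q(\bar T),\qquad
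\rho^{-1}\chi(\rho z)\to-Lz\det\big(Q(\bar T)-zI\big).
\]
One root therefore tends to $F_\infty'(\bar T)/L<0$. The others, divided by $\rho$, tend to the eigenvalues of $Q(\bar T)$.
\end{proof}

We now choose the parameters in order. Fix $T_*>1/\beta$. Take $\nu=1/2$ in the acyclic case and $\nu<1-2\delta$ in the recycled case, and fix $\varepsilon$ by Theorem~\ref{thm:select}. Define $T_j$ by $\lambda(T_j)=\lambda_j$, so that $T_*=T_0<\dots<T_{Z-1}$ for small $\omega$. Then
\[
(-1)^j\big(G_\infty(T_j)-1\big)\ge\mu,\qquad j=0,\dots,Z-1,
\]
with $\mu>0$ independent of $\omega$. In the recycled case we may take $\mu=1-\nu>2\delta$.

Let $\mu'=0$ in the acyclic case and $\mu'=2\delta$ in the recycled case. Choose $\omega$ so small that $\beta(T_{Z-1}-T_*)<(\mu-\mu')/2$. Then choose $E$ so large that all activation energies are positive. By Sard's theorem there is a regular value $T_c>0$ of the map $T\mapsto T-G_\infty(T)/\beta$ with $|\beta(T_*-T_c)-1|<(\mu-\mu')/2$. With these choices all zeros of $F_\infty$ are simple, and
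\begin{equation}\label{eq:signs}
(-1)^jF_\infty(T_j)>\mu',\qquad j=0,\dots,Z-1 .
\end{equation}

Each of the $Z/2$ intervals $(T_{2j},T_{2j+1})$ thus contains a zero of $F_\infty$ with negative derivative. For large $\rho$, Lemma~\ref{lem:fast} gives $Z/2$ hyperbolic stable steady states, and \eqref{eq:signs} holds for $F$ as well. Since $\Delta=2$, the recycled reactor has $\delta$-multiplicity at least $Z-1$. In the acyclic reactor no reaction raises the enthalpy.

For detailed balance, start from the acyclic reactor. Let $\ell_i$ be the index of the layer of species $i$, with $W$ placed after the last layer, and put $\sigma_i=\sigma\ell_i$. For each reaction $i\to j$ add the reverse reaction with rate constant
\[
k_{ji}(T)=k_{ij}(T)\,e^{-\sigma(\ell_j-\ell_i)}\,e^{-\gamma(h_i-h_j)/T}.
\]
Then \eqref{eq:db} holds. The new activation energies are positive because $h_i\ge h_j$. Since $\ell_j>\ell_i$, the added terms tend to zero in $C^1$ on compact sets as $\sigma\to\infty$. The $Z/2$ hyperbolic stable states therefore persist for large $\sigma$.

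Finally take $B=2\cdot3^n$. The networks have at most $(n+1)3^n(3^n+1)+4$ species and $R=O((n+1)27^n)$ reactions, while $Z/2\ge3^{n^2}$. Given $N$, take the largest $n$ for which this bound on the species is at most $N$, and complete the network with inert species of enthalpy $2$. Then $n=(\frac12-o(1))\log_3N$ and $n\ge(\frac13-o(1))\log_3R$, which gives the stated bounds.\hfill$\square$

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

We use two lemmas. The first bounds the oscillations of the heat balance by the pieces of $w_*$.

\begin{lemma}\label{lem:osc}
Suppose that $w_*$ has at most $\Pi$ affine pieces on every compact interval. Then the $\delta$-multiplicity is at most $\Pi\big(4+N\log N/(2\delta^2)\big)$.
\end{lemma}

\begin{proof}
Let $T_0<\dots<T_M$ be as in the definition of $\delta$-multiplicity. At least $(M-1)/2$ indices satisfy $F(T_j)<0<F(T_{j+1})$. The heat removal is increasing, so for these indices $G(T_{j+1})-G(T_j)\ge2\delta\Delta$.

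By \eqref{eq:forest}, $G$ is a constant minus the $\mathbb P_s$-expectation of $\sum_jf_jh_{o_\tau(j)}$. This function of $\tau$ takes its values in an interval of length $\Delta$. We obtain at least $(M-1)/2$ disjoint intervals $[s,s']$ for which $\mathbb P_s$ and $\mathbb P_{s'}$ are at total variation distance at least $2\delta$.

Put $\varphi(s)=\log\sum_\tau e^{-w_\tau(s)}$. On a piece of $w_*$, the function $\Phi=\varphi+w_*$ is convex and takes its values in $[0,N\log N]$. Split each piece into two parts on which $\Phi$ is monotone. For $s$ and $s'$ in the same piece, the relative entropy is
\[
\mathrm{KL}(\mathbb P_s\,\|\,\mathbb P_{s'})=\varphi(s')-\varphi(s)-(s'-s)\varphi'(s)=\Phi(s')-\Phi(s)-(s'-s)\Phi'(s).
\]
Pinsker's inequality states that relative entropy is at least twice the square of the total variation distance. Suppose that one of our intervals $[s,s']$ lies in a part where $\Phi$ increases. The identity then gives $\Phi(s')-\Phi(s)\ge8\delta^2$. If $\Phi$ decreases, the same identity with $s$ and $s'$ exchanged gives $\Phi(s)-\Phi(s')\ge8\delta^2$.

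Each of the at most $2\Pi$ parts therefore contains at most $N\log N/(8\delta^2)$ of the intervals. At most $2\Pi-1$ other intervals contain a division point. The bound on $M$ follows.
\end{proof}

The second lemma counts the pieces.

\begin{lemma}\label{lem:arb}
On every compact interval, $w_*$ has at most $N^{C_0\log N}$ affine pieces, where $C_0$ is an absolute constant and $N\ge2$.
\end{lemma}

\begin{proof}
Each edge has the affine weight $-\log k_{ij}$. On a compact interval we may add the missing edges with a large constant weight, and then add a constant to all weights to make them nonnegative. This does not change the number of pieces. We describe a procedure that computes $w_*(s)$ in $O(\log N)$ rounds, each of which depends on polynomially many comparisons.

\medskip\noindent\emph{States.}
A state consists of the following data.
\begin{itemize}
\item A partition of $\{0,\dots,N\}$ into \emph{blocks}, one of which is the \emph{root} $\{0\}$. The size of a block is its number of elements.
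\item Costs $c(X,Y)\ge0$ for distinct blocks $X$ and $Y$, where $X$ is not the root. We write $\dist$ for the least cost of a path, and $\opt(c)$ for the least cost of a set of edges through which every block can reach the root. This is also the least cost of a tree.
\item A set of \emph{active} non-root blocks. Every other non-root block has a \emph{pointer}, which is an outgoing edge of cost zero, and the pointers form no cycle. The \emph{basin} of an active block $A$ consists of $A$ and of the blocks whose pointers lead to $A$.
\item A table $D(X,Y)$, for $X$ not the root, with $D(X,X)=0$.
\end{itemize}
The state has \emph{order} $m$ if
\begin{enumerate}[label=(\roman*)]
\item every active block has size at least $m$;
\item $D(X,Y)\ge\dist(X,Y)$, and $D(X,Y)$ is at most the cost of any path from $X$ to $Y$ whose interior blocks have total size less than $m$.
\end{enumerate}
We start from singletons, all active except the root, with $D=c$. This state has order $1$, and $\opt(c)=w_*(s)$. A round turns a state of order $m$ into one of order $2m$, in three steps.

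\medskip\noindent\emph{Growing the active blocks.}
From each active block $A$ run Dijkstra's algorithm, breaking ties by a fixed rule. Stop at the first settled block $Y_A\ne A$ that lies outside the basin of $A$, or that brings the total size of the settled blocks to at least $2m$. This happens at the latest at the root. Let $\cS_A$ be the set of blocks settled before $Y_A$, including $A$. The sets $\cS_A$ lie in distinct basins, so they are disjoint.

The blocks of $\cS_A\setminus\{A\}$ have total size less than $m$. Every block of $\cS_A\cup\{Y_A\}$ is reached by a shortest path with interior in $\cS_A\setminus\{A\}$. By (ii),
\begin{equation}\label{eq:exact}
D(A,X)=\dist(A,X)\qquad\text{for }X\in\cS_A\cup\{Y_A\}.
\end{equation}
Put $t_A=\dist(A,Y_A)$ and $p_A(X)=\min\{\dist(A,X),t_A\}$, so that $p_A=t_A$ outside $\cS_A$. Define
\[
\tilde c(X,Y)=c(X,Y)-\max\{p_A(Y)-p_A(X),0\}\qquad\text{for }X\in\cS_A,
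\]
and $\tilde c=c$ on the other edges. The triangle inequality gives $\tilde c\ge0$. Merge each $\cS_A$ into one block, and let the cost $c_1$ between two resulting blocks be the least $\tilde c$ between their parts. We claim that
\begin{equation}\label{eq:opt}
\opt(c)=\opt(c_1)+\sum_At_A .
\end{equation}

Consider a tree for $c$. Along its path from $A$ to the root, $p_A$ rises from $0$ to $t_A$, and it can rise only on edges that start in $\cS_A$. The $c$-cost of the tree is thus at least its $\tilde c$-cost plus $\sum t_A$. Its image connects every merged block to the root, which proves one inequality.

Conversely, take an optimal tree for $c_1$ and lift each edge to one that attains the minimum. The edge $(X,Y)$ that leaves $\cS_A$ satisfies $c(X,Y)+\dist(A,X)=\tilde c(X,Y)+t_A$. Add a shortest path from $A$ to $X$ for each $A$, and add all the pointers. Every block of $\cS_A$ can now reach $A$, then $X$, then $Y$. Hence every block can reach the root, at total cost at most $\opt(c_1)+\sum t_A$. This proves \eqref{eq:opt}.

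\medskip\noindent\emph{Merging cycles.}
The last edge of the shortest path from $A$ to $Y_A$ has $\tilde c=0$. Give the merged block $\cS_A$ a pointer to the block containing $Y_A$. The unmerged non-root blocks keep their pointers. Merge each cycle of pointers into one block, again taking least costs, and call the new costs $c'$. The merged cycles, which lose their pointers, are the new active blocks. They have cost zero, so $\opt(c')=\opt(c_1)$.

Each cycle contains some $\cS_A$, because the old pointers form no cycle. If it contains two of them, its size is at least $2m$. If it contains only $\cS_A$, then it also contains $Y_A$, and the old pointers lead from $Y_A$ to $A$. The search from $A$ was then stopped by the size rule, and again the size is at least $2m$. Thus (i) holds with $2m$.

\medskip\noindent\emph{Updating the table.}
For distinct new blocks $X'$ and $Y'$, let $D_1(X',Y')$ be the least of $c'(X',Y')$ and of the numbers $D(X,Y)$ with $X\subset X'$ and $Y\subset Y'$. Put $D_1(X',X')=0$. Costs have only decreased, so $D_1$ is at least the new distance.

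Call a new non-root block \emph{plain} if it contains no old active block. A plain block is an old block whose outgoing costs were changed only by taking minima over merged targets. Every other non-root block has size at least $m$. Consider a new path that starts at a plain block and has interior of total size less than $m$. Its interior blocks are plain, so it lifts to an old path with the same cost and the same interior. By (ii), $D_1$ between its end points is at most its cost.

Now take any new path with interior of total size less than $2m$. Cut it at the first interior block, if there is one, where the cumulative size reaches $m$. Each resulting part has interior of total size less than $m$. It therefore consists of one edge followed by a possibly empty path of the kind just considered. Define $D'(X',Y')$ as the least sum of $D_1$ along a chain of at most four steps from $X'$ to $Y'$. Then $D'$ satisfies (ii) with $2m$.

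\medskip\noindent\emph{Counting the pieces.}
Suppose that, on an open interval of $s$, the blocks and pointers are fixed and $c$ and $D$ are affine. By \eqref{eq:exact}, all the searches are determined by the order of the affine functions $D(A,X)+c(X,Y)$. Once this order is fixed, $t_A$, $p_A$ and $\tilde c$ are affine, and the new blocks and pointers are fixed. Three further stages of comparisons make $c'$, $D_1$ and $D'$ affine in turn.

Each of the four stages involves at most $2(N+1)^5$ affine functions. Their crossings divide an interval into at most $2(N+1)^{10}$ subintervals. A round therefore multiplies the number of intervals by at most $16(N+1)^{40}$.

After $\lfloor\log_2N\rfloor+1$ rounds the order exceeds $N$, so no block is active. All pointers then lead to the root and $\opt=0$. By \eqref{eq:opt}, $w_*$ is the sum of the numbers $t_A$ over all rounds. It is affine on each of the resulting $N^{O(\log N)}$ intervals.
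\end{proof}

Part a) of the theorem follows from the two lemmas.

For part b), every choice of outgoing edges in an acyclic network is a tree. So $w_*$ is a sum of $N$ minima, each of at most $N$ affine functions, and it has at most $N^2$ pieces.

For part c), give the undirected edge $\{i,j\}$ the conductance $\pi_ik_{ij}=\pi_jk_{ji}$, and the edge $\{i,0\}$ the conductance $\pi_i$. The trees of Section~\ref{sec:trees} correspond to undirected spanning trees, and $e^{-w_\tau}\prod_i\pi_i$ is the product of the conductances in $\tau$. The logarithm of each conductance is affine in $s$. The greedy algorithm finds a spanning tree of largest product from the order of these at most $N^2$ affine functions. Hence $w_*$ has at most $N^4$ pieces.

Lemma~\ref{lem:osc} now gives b) and c). The last statement of the theorem follows from a) and Theorem~\ref{thm:robust}.\hfill$\square$

\end{document}
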